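\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem A}
\newtheorem*{mainthm2}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title{A short proof of the characterization of the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Razak-Jacelon algebra $\W$ is the only simple separable nuclear monotracial $M_{2^\infty}$-stable C$^*$-algebra that is $KK$-equivalent to $\{0\}$. The main observation is that a separable piece of the trace-kernel extension can be enlarged by an arbitrary trivial extension without leaving the ultrapower. Both existence and uniqueness of homomorphisms follow quickly from this. We need no absorption theorem for extensions, no $K_1$-injectivity and no property (SI), and the only stable uniqueness statement we use is proved directly by a rotation. We also recover Nawata's characterization of $\W$ by its central sequence C$^*$-algebra, and show that its embeddability hypothesis can be dropped.
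\end{abstract}
\maketitle

\section{Introduction}

The Razak-Jacelon algebra $\W$ was built by Jacelon \cite{J} from the building blocks of Razak \cite{Raz}. It is simple, separable, nuclear, monotracial and $KK$-equivalent to $\{0\}$, and its place among stably projectionless C$^*$-algebras resembles that of $\mathcal{O}_2$ among Kirchberg algebras. For instance, $A\otimes\W\cong\W$ whenever $A$ is simple, separable, nuclear and monotracial. This counterpart of the Kirchberg-Phillips absorption theorem \cite{KP} follows from the classification theorem of Elliott, Gong, Lin and Niu \cite{EGLN} together with work of Castillejos and Evington \cite{CE}. Nawata \cite{Na} found a second proof by establishing the $M_{2^\infty}$-stable case of the following theorem directly. Our purpose is to give a simpler proof.

\begin{mainthm} (Theorem \ref{thm:main}) \ \\
Suppose that a simple separable nuclear monotracial C$^*$-algebra $\D$ is $KK$-equivalent to $\{0\}$. If $\D$ is $M_{2^\infty}$-stable, or more generally if $\D$ has strict comparison, then $\D\cong\W$.
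\end{mainthm}

Like Nawata, we start from Schafhauser's strategy \cite{Sc}, \cite{Sc2}. Consider the trace-kernel extension $0\to J\to B^\omega\to M\to 0$ of a monotracial C$^*$-algebra $B$. By Connes' theorem, homomorphisms from $\D$ to the II$_1$ factor $M$ exist and are classified by their traces. It remains to show that they lift to $B^\omega$, uniquely up to unitary equivalence. Since $\D$ is $KK$-equivalent to $\{0\}$, both lifting problems can be solved after adding a trivial extension. The difficulty lies in this extra summand.

For existence, \cite{Na} removes the summand by constructing a separable purely large subextension with stable ideal and applying the absorption theorem of Elliott-Kucerovsky and Gabe \cite{EK}, \cite{G}. For uniqueness, it combines the stable uniqueness theorem of \cite{EGLN} with property (SI) and a classification of normal elements in relative central sequence algebras. The shortest route we know of in the later literature is to adapt the scheme of \cite{Sc2} and \cite{CGSTW} to non-unital algebras; see \cite{CHS} for a recent account with monotracial codomains. That scheme also passes to a separable stable ideal and uses the absorption theorem. It then needs a $KK$-uniqueness theorem, which rests on $\mathcal{Z}$-stability or on the $K_1$-injectivity of Paschke dual algebras (\cite{CGSTW}, \cite{HW}, \cite{Sz}). The preprint \cite{OAI} classifies algebras of the form $A\otimes\W\otimes\K$ with arbitrary ideal structure. It places stabilizing summands in ideals of small elements, an idea related to ours, but it too relies on absorption and stable uniqueness theorems.

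We do not remove the extra summand, because $J$ has room for it. If $E\subset B^\omega$ is separable and $E/(E\cap J)\cong\D$, then the inclusion of $E$ extends to a homomorphism into $B^\omega$ defined on the sum of $E$ and \emph{any} trivial extension (Theorem \ref{thm:room}). A splitting of this sum, or a unitary conjugating two splittings, can then simply be mapped into $B^\omega$. No property of the ideal $E\cap J$ is required. The estimate behind Theorem \ref{thm:room} is the combination of nuclearity and excision due to Kirchberg (see \cite[Section 6.3]{Ror1}), which also underlies \cite{EK} and the work of Matui and Sato \cite{MS}. We prove the version that we need.

The results quoted in the proof of Theorem A are Connes' theorem, strict comparison for $\mathcal{Z}$-stable algebras, and textbook material: excision, Glimm's lemma, the Choi-Effros theorem, two standard descriptions of the Kasparov groups and Elliott's intertwining argument. The proofs discussed above depend on these as well. No result of \cite{Na} is used.

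The second main result of \cite{Na} describes $\W$ through Kirchberg's central sequence C$^*$-algebra $F(D)$. We obtain it in a stronger form.

\begin{mainthm2} (Theorem \ref{thm:main2}) \ \\
A simple separable nuclear monotracial C$^*$-algebra $D$ is isomorphic to $\W$ exactly when the following two conditions hold:\\
(i) every number in $[0,1]$ is the trace of a projection in $F(D)$,\\
(ii) any two projections in $F(D)$ with the same non-zero trace are Murray-von Neumann equivalent.
\end{mainthm2}

Nawata's theorem has the third condition that $D$ embeds into $\W$, and he expected it to follow from (i) and (ii). Theorem B confirms this. We have not seen this recorded elsewhere.

Section \ref{sec:pre} fixes notation and states the facts we quote. Section \ref{sec:room} contains the enlargement theorem. We deduce uniqueness from it in Section \ref{sec:uniqueness} and existence in Section \ref{sec:existence}. Theorems A and B are proved in Section \ref{sec:main}.

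\section{Preliminaries}\label{sec:pre}

We write $A^\sim$ for the C$^*$-algebra obtained by adjoining a new unit to $A$. States and homomorphisms are extended unitally to $A^\sim$. We call $A$ \textit{monotracial} if it has exactly one tracial state $\tau_A$ and no unbounded densely defined lower semicontinuous trace. We abbreviate ``completely positive'' to c.p.

\subsection{Strict comparison}\label{sec:comparison}

Let $B$ be monotracial, and put $d_{\tau_B}(a):=\lim_n\tau_B(a^{1/n})$ for $a\in B_+$. By \textit{strict comparison} we mean the following: if $a,b\in B_+$ and $d_{\tau_B}(a)<d_{\tau_B}(b)$, then $a$ is a norm limit of elements $z^*bz$ with $z\in B$. Simple separable nuclear monotracial $\mathcal{Z}$-stable C$^*$-algebras have strict comparison, by R\o rdam \cite[Section 4]{Ror2} and Haagerup \cite{Haa} (see also \cite{ERS} for non-unital algebras). This covers the $M_{2^\infty}$-stable ones, and in particular $\W$, which is $M_{2^\infty}$-stable by \cite{J}.

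\medskip
\textit{Until the end of Section \ref{sec:existence}, $\D$ is a simple separable nuclear monotracial C$^*$-algebra that is $KK$-equivalent to $\{0\}$, and $B$ is a simple infinite-dimensional monotracial C$^*$-algebra with strict comparison.}
\medskip

Since $K_0(\D)=0$ and $\tau_\D$ is faithful, $\D$ has no non-zero projection. In particular, it is non-unital and infinite-dimensional.

\subsection{The trace-kernel extension}

Let $\omega$ be a free ultrafilter on $\mathbb{N}$. We denote by $B^\omega$ the norm ultrapower of $B$, and by $\tau_{B,\omega}$ its tracial state $(x_n)_n\mapsto\lim_{n\to\omega}\tau_B(x_n)$. Set
$$
J:=\{x\in B^\omega\;|\;\tau_{B,\omega}(x^*x)=0\},\qquad M:=B^\omega/J,
$$
and let $\varrho:B^\omega\to M$ be the quotient map. By Kaplansky's density theorem, $M$ is the tracial ultrapower of the II$_1$ factor $\pi_{\tau_B}(B)''$. Unitaries in $(B^\omega)^\sim$ are represented by sequences of unitaries in $B^\sim$.

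We use the diagonal argument in the following form \cite[Lemma A.1]{Kir}. Consider countably many $*$-polynomial equations, with coefficients in $(B^\omega)^\sim$, in unknowns $z_1,z_2,\ldots\in B^\omega$ subject to fixed bounds $\|z_j\|\le R_j$. If any finitely many of them can be solved up to an arbitrarily small error, then they have a common exact solution.

The next two statements are well known.

\begin{lem}\label{lem:small}
(i) For every separable C$^*$-subalgebra $I\subset J$ there is a positive contraction $e\in J$ with $I(1-e)=0$.\\
(ii) If $e\in J$ is a positive contraction and $y\in B^\omega\setminus J$, then $r^*y^*yr=e$ for some $r\in B^\omega$.
\end{lem}
\begin{proof}
(i) Represent a strictly positive element $s$ of $I$ by positive elements $s_n$. Put $\delta_n:=\tau_B(s_n)^{1/2}+1/n$ and $e_n:=\min\{s_n/\delta_n,1\}$. Then $\lim_{n\to\omega}\delta_n=0$, $\tau_B(e_n)\le\delta_n$ and $\|s_n(1-e_n)\|\le\delta_n$. So $e:=(e_n)_n$ has the required properties.

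(ii) Represent $e$ and $b:=y^*y$ by positive elements $e_n$ and $b_n$, and choose $\delta>0$ with $(b-\delta)_+\notin J$. Put $\delta_n:=\tau_B(e_n)^{1/2}+1/n$. Along $\omega$, the numbers $d_{\tau_B}((e_n-\delta_n)_+)\le\delta_n$ tend to $0$, while $d_{\tau_B}((b_n-\delta)_+)$ stays away from $0$. Strict comparison gives $z_n\in B$ with $\|z_n^*(b_n-\delta)_+z_n-e_n\|\to0$ along $\omega$. Let $f(t):=((t-\delta)_+/t)^{1/2}$ and $r_n:=f(b_n)z_n$. Since $f$ vanishes on $[0,\delta]$,
$$
\delta r_n^*r_n\le r_n^*b_nr_n=z_n^*(b_n-\delta)_+z_n .
$$
Hence $(r_n)_n$ is bounded on a set in $\omega$, and it defines the required $r$.
\end{proof}

\begin{pro}\label{pro:connes}
(i) There is a trace preserving homomorphism $\Pi:\D\to M$.\\
(ii) If homomorphisms $\varphi,\psi:\D\to B^\omega$ satisfy $\tau_{B,\omega}\circ\varphi=\tau_{B,\omega}\circ\psi$, then there is a unitary $w\in 1+B^\omega$ such that $w\varphi(a)w^*-\psi(a)\in J$ for all $a\in\D$.
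\end{pro}
\begin{proof}
By Connes' theorem \cite{Con}, $\mathcal{R}:=\pi_{\tau_\D}(\D)''$ is the hyperfinite II$_1$ factor. It embeds unitally into $M$, which proves (i). In (ii), $\tau_{B,\omega}\circ\varphi$ is a multiple of $\tau_\D$, so $\varrho\circ\varphi$ and $\varrho\circ\psi$ extend to normal homomorphisms $\mathcal{R}\to M$ with the same trace. These are unitarily equivalent on each matrix subalgebra of $\mathcal{R}$. By hyperfiniteness and a diagonal argument in the tracial ultrapower $M$, they are unitarily equivalent. Write the implementing unitary as $\exp(i\varrho(h))$ with $h=h^*\in B^\omega$, and put $w:=\exp(ih)$.
\end{proof}

\subsection{Pure states}

Fix a pure state $\lambda$ on $\D$.

\begin{lem}\label{lem:pure}
Let $F\subset\D^\sim$ be finite and $\varepsilon>0$.\\
(i) There are $g,h\in\D_+$ such that $hg=g\neq0$ and $\|h(a-\lambda(a)1)h\|<\varepsilon$ for $a\in F$.\\
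(ii) For every unital c.p. map $\alpha:\D^\sim\to M_N(\mathbb{C})$ there are $d_1,\ldots,d_N\in\D^\sim$ such that $\|\alpha(a)-[\lambda(d_s^*ad_t)]_{s,t}\|<\varepsilon$ for $a\in F$.
\end{lem}
\begin{proof}
(i) Excision of pure states (\cite{AAP}, \cite[Theorem 1.4.10]{BO}) gives $h_0\in\D_+$ of norm one that satisfies the inequality. Take $h:=\min\{h_0/(1-\delta),1\}$ and $g:=(h_0-(1-\delta))_+$ for a small $\delta>0$.

(ii) Let $(\pi,H,\xi)$ be the GNS representation of $\D^\sim$ for $\lambda$. Every non-zero ideal of $\D^\sim$ contains $\D$, and $\pi(\D)\cong\D$ has no non-zero projection. Hence $\pi(a)$ is compact only if $a=0$. In this situation Glimm's lemma \cite[Proposition 1.7.1]{BO} provides an isometry $S:\mathbb{C}^N\to H$ with $\|\alpha(a)-S^*\pi(a)S\|<\varepsilon$ for $a\in F$. Approximate the images under $S$ of the basis vectors by vectors $\pi(d_s)\xi$.
\end{proof}

\subsection{Kasparov groups}\label{sec:kk}

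Let $I$ be a separable C$^*$-algebra. For a Hilbert $I$-module $X$, we write $\BB(X)$ and $\K(X)$ for the adjointable and the compact operators. Put $Y:=I\oplus\ell^2(I)$. Then $Y\cong\ell^2(I)$, so $\K(Y)$ is the stabilization of $I$.

The class of $\mathrm{id}_\D$ is zero, so $KK(\D,I)=KK^1(\D,I)=0$. As $\D$ is nuclear, $\mathrm{Ext}(\D,I)\cong KK^1(\D,I)$ \cite[Sections 15.8 and 17.6]{Bla}. Moreover, $KK(\D,I)$ is the set of homotopy classes of Cuntz pairs \cite[Section 4.1]{JT}. Written out, the vanishing of these two groups gives the following.

\smallskip\noindent
(K1) For every homomorphism $\beta:\D\to\BB(I)/\K(I)$ there are a countably generated Hilbert $I$-module $X$ and homomorphisms $\theta:\D\to\BB(X)$ and $\gamma:\D\to\BB(I\oplus X)$ such that $\gamma$ lifts $\beta\oplus\theta$ modulo $\K(I\oplus X)$.

\smallskip\noindent
(K2) Let $\varphi,\psi:\D\to\BB(I)$ be homomorphisms that agree modulo $\K(I)$. Then there are homomorphisms $\alpha_t,\beta_t:\D\to\BB(Y)$, $t\in[0,1]$, with
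$$
(\alpha_0,\beta_0)=(\varphi\oplus0,\psi\oplus0),\qquad(\alpha_1,\beta_1)=(0,0),
$$
such that for each $a\in\D$ the paths $\alpha_t(a)$ and $\beta_t(a)$ are strictly continuous, and their difference is a norm continuous path in $\K(Y)$.

\section{Trivial extensions in the ultrapower}\label{sec:room}

In this section $E$ is a separable C$^*$-subalgebra of $B^\omega$, $I:=E\cap J$, and $\sigma:E\to\D$ is a surjective homomorphism with kernel $I$. Let $\mu:E\to\BB(I)$ be the action by left multiplication.

\begin{lem}\label{lem:compression}
Let $\Lambda:\D^\sim\to M_n(I)$ be a c.p. map, $F\subset E^\sim$ a finite set and $\varepsilon>0$. Then there are $v_1,\ldots,v_n\in B^\omega$ such that
$$
\|v_i^*xv_j-\Lambda(\sigma(x))_{ij}\|<\varepsilon\qquad(x\in F,\ 1\le i,j\le n).
$$
\end{lem}
\begin{proof}
Take $e$ as in Lemma \ref{lem:small}(i). We first show that for every finite set $G\subset E^\sim$ and $\delta>0$ there is $v\in B^\omega$ with
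\begin{equation}\label{eq:state}
\|v^*xv-\lambda(\sigma(x))e\|<\delta\qquad(x\in G).
\end{equation}
Apply Lemma \ref{lem:pure}(i) to $\sigma(G)$ and $\delta$, and lift the resulting $g,h$ to $\tilde g,\tilde h\in E_+$. Put $y:=\tilde g(1-e)$. Since $I\tilde g\subset I$ and $\tilde h\tilde g-\tilde g\in I$, we have $Iy=0$ and $\tilde hy=y$. Also $y\notin J$, because $\tilde g\notin J$ and $e\in J$. By Lemma \ref{lem:small}(ii) there is $v=yr$ with $v^*v=e$. As $Iv=0$ and $\|v\|\le1$, we have $\|v^*zv\|\le\|\sigma(z)\|$ for all $z\in E^\sim$. Now \eqref{eq:state} follows, since $\tilde hv=v$ gives
$$
v^*xv-\lambda(\sigma(x))e=v^*\tilde h\bigl(x-\lambda(\sigma(x))1\bigr)\tilde hv .
$$

By nuclearity, $\Lambda$ is a pointwise limit of maps $\beta\circ\alpha_0$, where $\alpha_0:\D^\sim\to M_k(\mathbb{C})$ is unital c.p. and $\beta:M_k(\mathbb{C})\to M_n(I)$ is c.p. Taking the square root of the positive matrix $[\beta(e_{pq})]_{p,q}$, we can write $\beta(z)=c^*(z\otimes1_{kn})c$, where $c=[c_{tj}]$ is an $N\times n$ matrix over $I$ and $N=k^2n$. Applying Lemma \ref{lem:pure}(ii) to $\alpha_0\otimes1_{kn}$, we therefore find $c_{tj}\in I$ and $d_t\in\D^\sim$ with
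$$
\Bigl\|\Lambda(a)_{ij}-\sum_{s,t=1}^N\lambda(d_s^*ad_t)c_{si}^*c_{tj}\Bigr\|<\frac{\varepsilon}{2}
\qquad(a\in\sigma(F),\ 1\le i,j\le n).
$$
Lift $d_t$ to $y_t\in E^\sim$. Choose $v$ as in \eqref{eq:state} for $G:=\{y_s^*xy_t\;|\;x\in F,\ s,t\le N\}$, and put $v_j:=\sum_ty_tvc_{tj}$. Since $ec_{tj}=c_{tj}$, the element
$$
v_i^*xv_j=\sum_{s,t}c_{si}^*(v^*y_s^*xy_tv)c_{tj}
$$
is within $\varepsilon/2$ of $\sum_{s,t}\lambda(d_s^*\sigma(x)d_t)c_{si}^*c_{tj}$ for $x\in F$, provided $\delta$ is small enough.
\end{proof}

Let $X$ be a countably generated Hilbert $I$-module and $\theta:\D\to\BB(X)$ a homomorphism. For $x\in E^\sim$, put $\hat x:=\mu(x)\oplus\theta(\sigma(x))\in\BB(I\oplus X)$. The sum of the extension $E$ and the trivial extension $\theta$ is the C$^*$-algebra
$$
E_\theta:=\{(\hat x+k,\sigma(x))\;|\;x\in E,\ k\in\K(I\oplus X)\}\subset\BB(I\oplus X)\oplus\D .
$$

\begin{thm}\label{thm:room}
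There is a homomorphism $\Theta:E_\theta\to B^\omega$ such that $\Theta(\hat x,\sigma(x))=x$ for all $x\in E$ and $\Theta(k,0)\in J$ for all $k\in\K(I\oplus X)$.
\end{thm}
\begin{proof}
Let $\{\xi_j\}_{j\in\mathbb{N}}$ be dense in $X$. For each $n$, the map $a\mapsto[\langle\xi_i,\theta(a)\xi_j\rangle]_{i,j\le n}$ from $\D^\sim$ to $M_n(I)$ is c.p. Lemma \ref{lem:compression} and the diagonal argument give $v_1,v_2,\ldots\in B^\omega$ with
$$
v_i^*xv_j=\langle\xi_i,\theta(\sigma(x))\xi_j\rangle\qquad(x\in E^\sim,\ i,j\in\mathbb{N}).
$$
(The norm bounds needed for the diagonal argument come from including $1$ in $F$.) Taking $x=1$, we see that $\xi_j\mapsto v_j$ extends to a linear isometry $V:X\to B^\omega$. Taking $x=b^*b$ with $b\in I$, we see that $IV(X)=0$. Hence the map $T(b\oplus\xi):=b+V(\xi)$ from $I\oplus X$ to $B^\omega$ satisfies
\begin{equation}\label{eq:T}
T(\zeta)^*xT(\eta)=\langle\zeta,\hat x\eta\rangle\qquad(x\in E^\sim,\ \zeta,\eta\in I\oplus X).
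\end{equation}
In particular $T$ takes values in $J$. Moreover, $xT(\eta)=T(\hat x\eta)$ and $T(\eta)b=T(\eta b)$ for $x\in E$ and $b\in I$. Indeed, if $z$ is the difference of the two sides of either identity, then expanding $z^*z$ by \eqref{eq:T} gives $0$.

Write $\zeta\eta^*$ for the rank one operator $\zeta\langle\eta,\cdot\,\rangle$. The elements $\sum_j\zeta_j\eta_j^*$ and $\sum_jT(\zeta_j)T(\eta_j)^*$ both have norm $\|[\langle\zeta_i,\zeta_j\rangle]^{1/2}[\langle\eta_i,\eta_j\rangle]^{1/2}\|$ (see \cite[Section 2]{KPW}). So there is a homomorphism $\kappa:\K(I\oplus X)\to J$ with $\kappa(\zeta\eta^*)=T(\zeta)T(\eta)^*$. Checking on rank one operators, we find
$$
\kappa(\hat b)=b,\qquad x\kappa(k)=\kappa(\hat xk)\qquad(b\in I,\ x\in E,\ k\in\K(I\oplus X)).
$$
Put $\Theta(\hat x+k,\sigma(x)):=x+\kappa(k)$. If $(\hat x+k,\sigma(x))=0$, then $x\in I$ and $k=-\hat x$, so the first identity shows that $\Theta$ is well defined. It is $*$-linear, and the second identity and its adjoint show that it is multiplicative.
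\end{proof}

\section{Uniqueness theorem}\label{sec:uniqueness}

The following lemma is a weak form of the stable uniqueness theorem of Dadarlat and Eilers \cite{DE}. Since any summand $\theta$ will do for us, it has an elementary proof. Cutting a homotopy into a direct sum is a familiar device (see \cite{Voi}), and quasicentral approximate units were used to simplify the proof of stable uniqueness in \cite{GS}.

\begin{lem}\label{lem:stable}
Let $I$ be a separable C$^*$-algebra, and let $\varphi,\psi:\D\to\BB(I)$ be homomorphisms that agree modulo $\K(I)$. For every finite set $F\subset\D$ and $\varepsilon>0$, there are a countably generated Hilbert $I$-module $X$, a homomorphism $\theta:\D\to\BB(X)$ and a unitary $U\in1+\K(I\oplus X)$ such that
$$
\|U(\varphi(a)\oplus\theta(a))U^*-\psi(a)\oplus\theta(a)\|<\varepsilon\qquad(a\in F).
$$
\end{lem}
\begin{proof}
Take $\alpha_t,\beta_t$ as in (K2), and put $\delta:=\varepsilon/8$. In the estimates below all maps are evaluated at an element of $F$, which we omit from the notation.

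The paths $\alpha_t$ and $\beta_t$ are multipliers of $C([0,1],\K(Y))$. This algebra has an approximate unit of constant functions, and taking convex combinations makes it quasicentral \cite{Arv}. Hence there is a positive contraction $e\in\K(Y)$ such that, for all $t$, the operators $s:=e^{1/2}$ and $c:=(1-e)^{1/2}$ commute with $\alpha_t$ and $\beta_t$ up to an error less than $\delta$, and $\|c(\alpha_t-\beta_t)\|<\delta$. Since $s$ is compact, $s\alpha_t$ and $s\beta_t$ are norm continuous in $t$. Choose $n$ such that $\|s(\alpha_t-\alpha_{t'})\|<\delta$ and $\|s(\beta_t-\beta_{t'})\|<\delta$ whenever $|t-t'|\le1/n$. For such $t,t'$, the unitary
$$
R:=\begin{pmatrix}c&-s\\ s&c\end{pmatrix}\in1+\K(Y\oplus Y)
$$
satisfies
$$
R(\alpha_t\oplus\beta_{t'})-(\beta_t\oplus\alpha_{t'})R=
\begin{pmatrix}c\alpha_t-\beta_tc&\beta_ts-s\beta_{t'}\\ s\alpha_t-\alpha_{t'}s&c\beta_{t'}-\alpha_{t'}c\end{pmatrix}.
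$$
Each entry has norm less than $2\delta$. So $R$ conjugates $\alpha_t\oplus\beta_{t'}$ to $\beta_t\oplus\alpha_{t'}$ up to an error less than $4\delta$.

Write $\alpha^j:=\alpha_{j/n}$ and $\beta^j:=\beta_{j/n}$, and consider the following homomorphisms into $\BB(Y^{2n})$:
\begin{gather*}
\alpha^0\oplus\beta^1\oplus\alpha^1\oplus\cdots\oplus\beta^{n-1}\oplus\alpha^{n-1}\oplus\beta^n,\\
\beta^0\oplus\alpha^1\oplus\beta^1\oplus\cdots\oplus\alpha^{n-1}\oplus\beta^{n-1}\oplus\alpha^n,\\
\beta^0\oplus\beta^1\oplus\alpha^1\oplus\cdots\oplus\beta^{n-1}\oplus\alpha^{n-1}\oplus\alpha^n.
\end{gather*}
The unitary $R^{\oplus n}$ conjugates the first to the second (take $t'=t+1/n$), and $1\oplus R^{\oplus(n-1)}\oplus1$ conjugates the second to the third (take $t'=t$). Each error is less than $4\delta$. Since $\alpha^0=\varphi\oplus0$, $\beta^0=\psi\oplus0$ and $\alpha^n=\beta^n$, the first and third maps are $\varphi\oplus\theta$ and $\psi\oplus\theta$ for the same $\theta$ on $X:=\ell^2(I)\oplus Y^{2n-1}$. Let $U$ be the product of the two unitaries.
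\end{proof}

\begin{thm}\label{thm:uniqueness}
Let $\varphi,\psi:\D\to B^\omega$ be homomorphisms with $\tau_{B,\omega}\circ\varphi=\tau_{B,\omega}\circ\psi\neq0$. Then there is a unitary $u\in1+B^\omega$ such that $u\varphi(a)u^*=\psi(a)$ for all $a\in\D$.
\end{thm}
\begin{proof}
By Proposition \ref{pro:connes}(ii), we may assume that $\varrho\circ\varphi=\varrho\circ\psi$. This map is non-zero, hence injective. Let $E$ be the C$^*$-algebra generated by $\varphi(\D)$ and $\psi(\D)$. Then $\sigma:=(\varrho\circ\varphi)^{-1}\circ\varrho|_E$ maps $E$ onto $\D$ with kernel $I:=E\cap J$, and $\sigma\circ\varphi=\sigma\circ\psi=\mathrm{id}_\D$.

Given a finite set $F\subset\D$ and $\varepsilon>0$, apply Lemma \ref{lem:stable} to $\mu\circ\varphi$ and $\mu\circ\psi$, and obtain $\theta$ and $U=1+k$. For $a\in F$, the unitary $1+(k,0)\in E_\theta^\sim$ conjugates $(\widehat{\varphi(a)},a)$ to within $\varepsilon$ of $(\widehat{\psi(a)},a)$. Applying the homomorphism $\Theta$ of Theorem \ref{thm:room}, we see that the unitary $u:=1+\Theta(k,0)$ satisfies $\|u\varphi(a)u^*-\psi(a)\|<\varepsilon$ for $a\in F$. The diagonal argument completes the proof.
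\end{proof}

\section{Existence theorem}\label{sec:existence}

\begin{pro}\label{pro:lift}
There is a homomorphism $\varphi:\D\to B^\omega$ with $\tau_{B,\omega}\circ\varphi=\tau_\D$.
\end{pro}
\begin{proof}
Take $\Pi$ as in Proposition \ref{pro:connes}(i), and choose a separable C$^*$-subalgebra $E\subset B^\omega$ with $\varrho(E)=\Pi(\D)$. Put $\sigma:=\Pi^{-1}\circ\varrho|_E$ and $I:=E\cap J$. Apply (K1) to the Busby map $\sigma(x)\mapsto\mu(x)+\K(I)$. We obtain homomorphisms $\theta$ and $\gamma$ such that $\gamma(\sigma(x))-\hat x$ is compact for all $x\in E$. Thus $a\mapsto(\gamma(a),a)$ is a homomorphism from $\D$ to $E_\theta$. With $\Theta$ from Theorem \ref{thm:room}, put $\varphi(a):=\Theta(\gamma(a),a)$. Then $\varphi(\sigma(x))\in x+J$ for $x\in E$, so $\varrho\circ\varphi=\Pi$.
\end{proof}

The passage from $B^\omega$ to $B$ is the usual one; compare \cite[Lemma 2.2]{KP} and \cite[Lemma 5.1]{Na}.

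\begin{thm}\label{thm:existence}
There is a trace preserving homomorphism from $\D$ to $B$.
\end{thm}
\begin{proof}
By the Choi-Effros theorem, the map in Proposition \ref{pro:lift} is represented by contractive c.p. maps $\varphi_n:\D\to B$. Passing to a subsequence, we may assume that they are asymptotically multiplicative and asymptotically trace preserving as $n\to\infty$.

For every finite set $F\subset\D$ and $\varepsilon>0$, there is $N$ such that for any $m,n\ge N$ some unitary $u\in B^\sim$ satisfies $\|u\varphi_m(a)u^*-\varphi_n(a)\|<\varepsilon$ on $F$. Otherwise there would be counterexamples $m(k),n(k)\ge k$ for all $k$, and the homomorphisms $(\varphi_{m(k)})_k$ and $(\varphi_{n(k)})_k$ into $B^\omega$ would contradict Theorem \ref{thm:uniqueness}.

Let $F_1\subset F_2\subset\cdots$ be finite sets with dense union in $\D$. By the previous paragraph, there are $N_1<N_2<\cdots$ and unitaries $u_k\in B^\sim$ with
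$$
\|u_k\varphi_{N_{k+1}}(a)u_k^*-\varphi_{N_k}(a)\|<2^{-k}\qquad(a\in F_k).
$$
The maps $\mathrm{Ad}(u_1\cdots u_{k-1})\circ\varphi_{N_k}$ converge pointwise, and their limit is a trace preserving homomorphism.
\end{proof}

\section{Characterization of $\W$}\label{sec:main}

\begin{thm}\label{thm:main}
Suppose that a simple separable nuclear monotracial C$^*$-algebra $\D$ is $KK$-equivalent to $\{0\}$. If $\D$ is $M_{2^\infty}$-stable, or more generally if $\D$ has strict comparison, then $\D\cong\W$.
\end{thm}
\begin{proof}
By Section \ref{sec:comparison}, each of $\D$ and $\W$ satisfies our standing assumptions both as a domain and as a codomain. Theorem \ref{thm:existence} gives trace preserving homomorphisms $\varphi:\D\to\W$ and $\psi:\W\to\D$. By Theorem \ref{thm:uniqueness}, $\psi\circ\varphi$ and $\varphi\circ\psi$ are approximately unitarily equivalent to the identity maps, through unitaries in $\D^\sim$ and $\W^\sim$. Elliott's intertwining argument \cite[Corollary 2.3.4]{Ror1}, with unitaries in these unitizations, gives $\D\cong\W$.
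\end{proof}

\begin{cor}
For every simple separable nuclear monotracial C$^*$-algebra $A$, we have $A\otimes\W\cong\W$.
\end{cor}
\begin{proof}
The algebra $A\otimes\W$ is simple, separable, nuclear and monotracial. It inherits $M_{2^\infty}$-stability and $KK$-equivalence to $\{0\}$ from $\W$.
\end{proof}

We turn to Theorem B. For a separable C$^*$-algebra $A$, Kirchberg's algebra $F(A)$ is the quotient of $A^\omega\cap A'$ by the ideal of elements that annihilate $A$ \cite{Kir}. Its unit is the class of any sequential approximate unit of $A$. For $x\in F(A)$ and $a\in A$, the product $xa\in A^\omega$ is well defined, and these products determine $x$. If $A$ is monotracial, then $\tau_{A,\omega}$ induces a tracial state on $F(A)$, and uniqueness of the trace gives $\tau_{A,\omega}(xa)=\tau_{A,\omega}(x)\tau_A(a)$.

We use the standard criterion for tensorial absorption (\cite[Corollary 1.13 and Proposition 4.11]{Kir}; see also \cite{TW}). If $F(A)$ contains $M_2(\mathbb{C})$ unitally, then $A\cong A\otimes M_{2^\infty}$. If it contains $\mathcal{O}_2$ unitally, then $A\cong A\otimes\mathcal{O}_2$.

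\begin{thm}\label{thm:main2}
A simple separable nuclear monotracial C$^*$-algebra $D$ is isomorphic to $\W$ exactly when the following two conditions hold:\\
(i) every number in $[0,1]$ is the trace of a projection in $F(D)$,\\
(ii) any two projections in $F(D)$ with the same non-zero trace are Murray-von Neumann equivalent.
\end{thm}
\begin{proof}
Let $D=\W$. Condition (i) follows from $\W\cong\W\otimes M_{2^\infty}$, by tensoring an approximate unit of $\W$ with a central sequence of projections in $M_{2^\infty}$ whose traces tend to the given number.

For (ii), let $p,q\in F(\W)$ be projections with the same non-zero trace. Theorem \ref{thm:uniqueness} applies to the homomorphisms $a\mapsto pa$ and $a\mapsto qa$ from $\W$ to $\W^\omega$. It gives a unitary $u$ with $u(pa)=(qa)u$ for all $a\in\W$. Choose self-adjoint lifts $\tilde p,\tilde q\in\W^\omega\cap\W'$, and put $v:=\tilde qu\tilde p$. Then
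$$
va=(qa)u=u(pa)=av,\qquad v^*va=pa,\qquad avv^*=qa\qquad(a\in\W).
$$
So the class of $v$ in $F(\W)$ is a partial isometry from $p$ to $q$.

Conversely, assume (i) and (ii). As in \cite[Lemma 4.1]{Na}, a projection of trace $1/2$ in $F(D)$ is equivalent to its complement, so $D$ is $M_{2^\infty}$-stable. By Theorem \ref{thm:main}, it remains to show that $D$ is $KK$-equivalent to $\{0\}$.

Write $D=D_0\otimes\bigotimes_{n\ge1}M_{2^n}(\mathbb{C})$. Let $e^{(n)}_{ij}$ be the matrix units of the $n$-th factor, and let $\{h_n\}$ be an approximate unit of $D_0$. The projection $e:=[(h_n\otimes e_{11}^{(n)})_n]\in F(D)$ has trace $0$. By (ii), there is $w=[(w_n)_n]\in F(D)$ with $w^*w=1$ and $ww^*=1-e$.

Let $O:=\bigotimes_{n\ge1}\mathcal{O}_\infty$, and let $s_1^{(n)},s_2^{(n)},\ldots$ be the generating isometries of the $n$-th factor. Put
$$
f_n:=\sum_{i=1}^{2^n}s_i^{(n)}s_i^{(n)*},\qquad z_n:=\sum_{i=1}^{2^n}e_{1i}^{(n)}\otimes s_i^{(n)} .
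$$
Then $z_n^*z_n=1$ and $z_nz_n^*=e_{11}^{(n)}\otimes f_n$. Both sequences are central, since their $n$-th terms lie in the $n$-th tensor factors. Hence
$$
t_1:=[(h_n\otimes z_n)_n],\qquad t_2:=[(w_n\otimes f_n+h_n\otimes1\otimes(1-f_n))_n]
$$
are isometries in $F(D\otimes O)$. Their range projections are $[(h_n\otimes e_{11}^{(n)}\otimes f_n)_n]$ and its complement, respectively. So $F(D\otimes O)$ contains $\mathcal{O}_2$ unitally, and $D\otimes O\cong D\otimes O\otimes\mathcal{O}_2$. Since $O\cong\mathcal{O}_\infty$ is $KK$-equivalent to $\mathbb{C}$ and $\mathcal{O}_2$ is $KK$-equivalent to $\{0\}$, we conclude that $D$ is $KK$-equivalent to $\{0\}$.
\end{proof}

\end{document}
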